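\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\ETop}{\mathfrak{ETop}}
\newcommand{\GTop}{\mathfrak{GTop}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\AU}[1]{\mathbf{AU}\langle #1\rangle}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
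\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\To}{\Rightarrow}

\title{Which AU-contexts beget fibrations of toposes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\colon\TT_1\to\TT_0$ be a map in the 2-category $\Con$ of contexts for
arithmetic universes. We prove that the classifiers $\cS[\TT_1/M]\to\cS$, for all
models $M$ of $\TT_0$ in all elementary toposes $\cS$ with nno, are (op)fibrations
if and only if $U$ satisfies the Chevalley criterion once finitely many
topos-valid axioms are imposed. The axioms cannot be avoided by a change of
presentation: there is a fibration of Grothendieck toposes, covered by this
criterion, that is not a classifier of any fibration in $\Con$, and likewise for
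opfibrations.

The main step is to show that every construction commuting with all inverse image
functors is definable in arithmetic universes.
\end{abstract}

\section{Introduction}

Suppose a generalized space is built from a presenting structure, as a presheaf
topos is built from a category or a spectrum from a distributive lattice.
Homomorphisms of such structures often induce maps of the spaces, either forwards
or backwards. When the structure lives in an elementary topos $\cS$, the space is
a bounded geometric morphism into $\cS$. Johnstone \cite{Joh}, \cite[B4.4]{Ele}
expresses the two kinds of variance by saying that this morphism is an opfibration
or a fibration in a 2-category of toposes.

Vickers's contexts \cite{Vsk} describe such situations finitely, in the language
of arithmetic universes (AUs). A context extension map $U\colon\TT_1\to\TT_0$ and
a model $M$ of $\TT_0$ in $\cS$ determine a classifier
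$p\colon\cS[\TT_1/M]\to\cS$ \cite{Vcl}. Hazratpour and Vickers \cite[\S9]{HV}
proved that if $U$ satisfies the Chevalley criterion for an (op)fibration in the
2-category $\Con$ of contexts, then every such $p$ is an (op)fibration in the
2-category $\ETop$ of elementary toposes and arbitrary geometric morphisms.

That leaves open how many families of (op)fibrations arise in this way. One would
hope that all do, at least after a change of presentation. We show that this is
false, and we find the condition that is both necessary and sufficient. Call an
axiom on a context \emph{sound} if it holds for every model in every topos. Our
main result (Theorem~\ref{thm:main}) is that --
\begin{center}
all the classifiers of $U$ are (op)fibrations in $\ETop$

if and only if

$U$ satisfies the Chevalley criterion modulo finitely many sound axioms.
\end{center}
The theorem of \cite{HV} is the ``if'' direction with no axioms allowed.
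Theorem~\ref{thm:sharp} shows that the gain is real at the level of toposes. It
gives a fibration and an opfibration that satisfy the new criterion but cannot be
obtained from the old one, for any choice of contexts and model.

The difficulty lies in ``only if''. The hypothesis supplies cartesian lifts in
every topos, by means that may use power objects, and from these we must extract a
finite piece of AU syntax. We do so by a general definability theorem
(Theorem~\ref{thm:def}). It proves a precise form of a conjecture of Vickers,
stated in a footnote to the discussion of arithmetic theories in \cite{Vpt}: the
AU constructions are exactly the geometric constructions available in every
elementary topos with nno.

The invariance of finitary inductive definitions under inverse images, which is
the easy half of that statement for predicates, was studied by Blass \cite{Bla}.
For the hard half we use Freyd's gluing method \cite{LS}. The idea of gluing along
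a finite fragment of the free topos, small enough to be evaluated internally, is
familiar from proofs of the rule of countable choice; see Makkai's proof as
presented by Forssell, Lumsdaine and Swan \cite{FLS}. Our fragments are finite
limit sketches, and a reduced power assembles them. Sterling and Ye \cite{SY}
prove a definability principle of a different kind, internal to the classifying
topos of a coherent theory.

Throughout, \emph{topos} means elementary topos with natural numbers object (nno).
Small toposes, such as the free one, are included, and the proofs use them. The
metatheory is classical with choice, and size is handled by universes.

\section{Overview}

In \S\ref{sec:contexts} we recall what we need about contexts and classifiers, and
we introduce sound extensions.

In \S\ref{sec:criteria} we state the Chevalley criterion modulo sound axioms. We
also translate the Johnstone criterion, for the whole family of classifiers, into
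a condition on categories of models.

\S\ref{sec:gluing} and \S\ref{sec:def} prove the definability theorem. The first
uses gluing to show that geometric constructions form a full subcategory of a free
topos. The second shows that this subcategory consists of AU-definable objects.

In \S\ref{sec:shift} we build an AU containing an infinite descending sequence in
the ordinal $\omega^\omega$. It is used only for the counterexamples.

\S\ref{sec:main} then proves the main theorem and its sharpness.

\section{Background: Contexts and their classifying toposes}\label{sec:contexts}

An AU is a pretopos with parameterized list objects. An \emph{AU-functor} preserves
finite limits, finite colimits and list objects up to isomorphism. Inverse image
functors and logical functors between toposes are AU-functors.

A \emph{context} $\TT$ is a finite sketch for AU structure, built in steps that add
a node, an edge, a commutative triangle or a fresh universal. Further steps of this
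kind give an \emph{extension} of $\TT$, and forgetting them is an \emph{extension
map}. An \emph{equivalence extension} adds only structure that is already derivable
in AUs. We write $\Mod_\TT(\cA)$ for the category of non-strict models in an AU
$\cA$, and we compose context maps in applicational order. The following facts are
from \cite{Vsk}; see also \cite[\S4]{HV}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\TT$ presents an AU $\AU{\TT}$. Context maps $\TT\to\TT'$ and their
2-cells correspond exactly to strict models of $\TT'$ in $\AU{\TT}$ and their
homomorphisms. Every model is isomorphic to a strict one.
\item\label{C2} Any finitely many objects and morphisms of $\AU{\TT}$ are nodes and
edges of an equivalence extension of $\TT$.
\item\label{C3} $\Con$ has comma objects. Extension maps can be pulled back along any
map, by reindexing their steps. Isomorphisms of models lift along extension maps.
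\end{enumerate}

Any context map $U\colon\TT_1\to\TT_0$ is equivalent to an extension map: adjoin to
$\TT_0$ a model $N$ of $\TT_1$ and an isomorphism between $UN$ and the given model.
We make this replacement whenever it is convenient. For a model $M$ of $\TT_0$ in a
topos $\cS$, the \emph{classifier} $p\colon\cS[\TT_1/M]\to\cS$ is a bounded
geometric morphism. It carries a generic model $N$ of $\TT_1$ over $p^*M$, with the
following property.

\begin{prop}[{\cite{Vcl}, \cite[\S5]{HV}}]\label{prop:class}
For each topos $\cE$, the functor $g\mapsto(pg,g^*N)$ is an equivalence from
$\ETop(\cE,\cS[\TT_1/M])$ to the isocomma category of
\[
\ETop(\cE,\cS)\xrightarrow{\;f\mapsto f^*M\;}\Mod_{\TT_0}(\cE)
\xleftarrow{\;U\;}\Mod_{\TT_1}(\cE).
\]
\end{prop}

The case of invertible 2-cells is in \cite{Vcl}, and \cite{HV} extends it to all
2-cells. When $\TT_0$ is empty we write $\cS[\TT_1]$.

\begin{defn}
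An edge of $\TT$ is \textbf{sound} if it is invertible in every model of $\TT$ in
every topos. A \textbf{sound extension} is a finite sequence of equivalence
extensions and of steps that adjoin an inverse to a sound edge. Its extension map is
a \textbf{sound map}.
\end{defn}

A sequent $\varphi\vdash\psi$ says that $\varphi\wedge\psi\to\varphi$ is invertible,
so a sound extension imposes finitely many topos-valid axioms. Sound maps are closed
under composition and pullback. They induce equivalences between the categories of
models in every topos.

\section{The Chevalley and Johnstone criteria}\label{sec:criteria}

We state everything for fibrations. For opfibrations, reverse the homomorphisms and
2-cells in the definitions and proofs of this section.

A functor $P\colon E\to B$ is a \emph{fibration} if every arrow $b\to Pe$ has a
cartesian lift up to an isomorphism of its domain. We use two elementary facts.
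\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An arrow $\phi$ is cartesian iff the canonical functor
$\Gamma\colon E^\to\to(B\downarrow P)$ is bijective on morphisms into $\phi$. Hence
$P$ is a fibration iff $\Gamma$ has a right adjoint $\Lambda$ with invertible counit.
The cartesian arrows then form the essential image of $\Lambda$, and they are those
at which the unit is invertible.
\item\label{F2} The isocomma of a fibration along any functor $B'\to B$ is a
Grothendieck fibration over $B'$. An arrow of it is cartesian iff its component in
$E$ is.
\end{enumerate}

Fix $U\colon\TT_1\to\TT_0$. Let $\HH=\TT_1^\to$ be the context of homomorphisms of
$\TT_1$-models, let $\KK=(\TT_0\downarrow U)$, and let $\Gamma\colon\HH\to\KK$ be the
canonical map. Call $U$ a \emph{$\Con$-fibration} if $\Gamma$ has a right adjoint in
$\Con$ with invertible counit. This is the Chevalley criterion with Street's
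invertible counit \cite{Str}. It includes the criterion of \cite[\S6]{HV}, where the
counit is an identity. By \ref{F1}, a $\Con$-fibration induces a fibration on models
in every AU. AU-functors preserve its cartesian arrows, and conservative AU-functors
reflect them.

\begin{defn}\label{def:sound}
$U$ satisfies the \textbf{sound Chevalley criterion} if there are
\begin{itemize}
\item sound maps $\KK''\xrightarrow{e'}\KK'\xrightarrow{e}\KK$ and
$d\colon\HH'\to\HH$,
\item context maps $\Lambda\colon\KK'\to\HH$, $\Gamma'\colon\HH'\to\KK'$ and
$\Lambda'\colon\KK''\to\HH'$ with $e\Gamma'=\Gamma d$ and $d\Lambda'=\Lambda e'$, and
\item 2-cells $\varepsilon\colon\Gamma\Lambda\To e$ and
$\eta\colon d\To\Lambda\Gamma'$,
\end{itemize}
such that $\varepsilon$, $\Gamma\eta$ and $\eta\Lambda'$ are invertible.
\end{defn}

The three sound maps serve, in turn, to define the adjoint, to define the unit, and
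to check the unit on the image of the adjoint. A $\Con$-fibration satisfies the
criterion with $e$, $d$ and $e'$ identities.

For the Johnstone criterion we use the reformulation proved in \cite[\S8]{HV}. Let
$p\colon\overline p\to\underline p$ and $q\colon\overline q\to\underline q$ be bounded
geometric morphisms. Write $\GTop(q,p)$ for the category of squares
$(\overline f,\underline f,\,p\overline f\cong\underline fq)$. Then $p$ is a
\emph{fibration in $\ETop$} iff every projection
$\GTop(q,p)\to\ETop(\underline q,\underline p)$ is a Grothendieck fibration and
precomposition with squares $q'\to q$ preserves cartesian arrows.

\begin{defn}
$U$ is a \textbf{stable fibration} if
$U_\cE\colon\Mod_{\TT_1}(\cE)\to\Mod_{\TT_0}(\cE)$ is a fibration for every topos
$\cE$, and inverse image functors preserve its cartesian arrows.
\end{defn}

\begin{prop}\label{prop:stable}
All classifiers of $U$ are fibrations in $\ETop$ iff $U$ is a stable fibration.
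\end{prop}
\begin{proof}
Suppose $U$ is stable and $p$ is a classifier. By Proposition~\ref{prop:class},
$\GTop(q,p)\to\ETop(\underline q,\cS)$ is, up to equivalence, the isocomma of
$U_{\overline q}$ along $\underline f\mapsto q^*\underline f^*M$. It lifts
isomorphisms, so by \ref{F2} it is a Grothendieck fibration. An arrow is cartesian
iff the induced homomorphism of $\TT_1$-models is, and precomposition preserves this
by stability.

Conversely, fix a topos $\cS$, and let $p$ be the classifier for the generic model in
$\cS[\TT_0]$. Take $q$ to be the identity on a topos $\cE$. By
Proposition~\ref{prop:class}, applied twice, the projection is equivalent to
\[
1\times U_\cE\colon\ETop(\cE,\cS)\times\Mod_{\TT_1}(\cE)\to
\ETop(\cE,\cS)\times\Mod_{\TT_0}(\cE).
\]
An arrow of the product is cartesian iff its second component is. Taking $\cE=\cS$
shows that $U_\cS$ is a fibration. Precomposing with any $\cE\to\cS$ gives stability.
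\end{proof}

\section{Geometric constructions and gluing}\label{sec:gluing}

Fix a context $\TT$. Its models form a 2-functor $\Mod_\TT$ on $\ETop^{\mathrm{op}}$,
with geometric morphisms acting by inverse image. Context maps induce pseudonatural
transformations between these 2-functors, and 2-cells induce modifications.

\begin{defn}
A \textbf{geometric construction} on $\TT$ is a family of functors
$X\colon\Mod_\TT(\cS)\to\cS$, one for each topos $\cS$, with natural isomorphisms
$\theta_f\colon f^*X(M)\to X(f^*M)$ for all geometric morphisms $f$. These must be
compatible with identities, composition and geometric transformations. Geometric
constructions and modifications form a category $\Geo(\TT)$.
\end{defn}

Since inverse images are AU-functors, $\Geo(\TT)$ is an AU with structure computed
pointwise. A pseudonatural transformation $\Mod_\TT\to\Mod_{\TT'}$ is the same as a
model of $\TT'$ in $\Geo(\TT)$. In particular the identity gives an AU-functor
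\[
J\colon\AU{\TT}\to\Geo(\TT),
\]
and an edge $u$ is sound iff $Ju$ is invertible.

Let $F\colon\cA\to\cB$ be a left exact functor between toposes. Its \emph{gluing}
$\Gl(F)$ has objects $(a,b,\,b\to Fa)$. It is a topos, and its projections
$\pi_\cA,\pi_\cB$ are jointly conservative inverse image functors. The projection
$\pi_\cA$ is also logical \cite[A2.1.12, A4.5]{Ele}. It follows that a model of $\TT$
in $\Gl(F)$ consists of models $M$ in $\cA$ and $M'$ in $\cB$ with a morphism of
diagrams $h\colon M'\to FM$. The diagram $FM$ need not be a model.

Evaluate a geometric construction $X$ at this model, and use $\theta$ to identify the
two components of the result with $X(M)$ and $X(M')$. We obtain a morphism
\[
\lambda(F,h)\colon X(M')\to FX(M).
\]
It is natural in $X$, and for $X=J(v)$, with $v$ a node, it is $h_v$.

\begin{lem}\label{lem:lambda}
\begin{enumerate}[label=(\alph*)]
\item Given also a left exact $F'\colon\cB\to\cC$ between toposes and
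$h'\colon M''\to F'M'$, we have
$\lambda(F'F,\,F'h\circ h')=F'\lambda(F,h)\circ\lambda(F',h')$.
\item For $\tau\colon F\To F'$ between left exact functors,
$\lambda(F',\,\tau M\circ h)=\tau_{X(M)}\circ\lambda(F,h)$.
\item If $F=f^*$ is an inverse image functor, then
$\lambda(F,h)=\theta_f^{-1}\circ X(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The topos $\Gl(F'\pi_\cB)$ has objects $(a,b,c,\,b\to Fa,\,c\to F'b)$ and contains
the model $(M,M',M'',h,h')$. It has forgetful functors to $\Gl(F)$, $\Gl(F')$ and
$\Gl(F'F)$. The first is a projection. The other two are left exact, with right
adjoints $(b,c)\mapsto(1,b,c)$ and $(a,c)\mapsto(a,Fa,c)$. So all three are inverse
image functors, and they commute with the projections. The value of $X$ at this model
therefore has structure maps $\lambda(F,h)$ and $\lambda(F',h')$, and their composite
is $\lambda(F'F,F'h\circ h')$.

(b) Composition with $\tau$ is a left exact functor $\Gl(F)\to\Gl(F')$ that commutes
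with the projections. Its right adjoint is $(a,b)\mapsto(a,\,b\times_{F'a}Fa)$, so $X$
commutes with it.

(c) Apply the compatibility of $\theta$ with the geometric transformation
$\pi_\cB\To f^*\pi_\cA$.
\end{proof}

If $L$ is an AU-functor between toposes, write
$\lambda_L=\lambda(L,1)\colon X(LM)\to LX(M)$. The definition of geometric
construction says nothing about logical functors, but the following holds
automatically.

\begin{lem}\label{lem:logical}
If $L\colon\cA\to\cB$ is logical, then $\lambda_L$ is invertible.
\end{lem}
\begin{proof}
Let $\cE$ have as objects the families $(a;(a_n,b_n)_{n\in\NN})$, with $a,a_n\in\cA$
and $b_n\in\cB$, such that $a_n=a$ and $b_n=La$ for all large $n$. Define morphisms in
the same way. This category is the colimit of the chain of toposes
$\cA\times(\cA\times\cB)^n$ along logical functors. Hence it is a topos, and
$\Delta\colon a\mapsto(a;(a,La)_n)$ is logical.

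The coordinate functors $\pi_n\colon\cE\to\cA$ and $\pi'_n\colon\cE\to\cB$ are
projections from product decompositions of $\cE$, so they are inverse image functors.
They satisfy $\pi_n\Delta=1$ and $\pi'_n\Delta=L$. By Lemma~\ref{lem:lambda}(a,c),
\[
\pi_n(\lambda_\Delta)\circ\lambda_{\pi_n}=1,\qquad
\pi'_n(\lambda_\Delta)\circ\lambda_{\pi'_n}=\lambda_L,
\]
where $\lambda_{\pi_n}$ and $\lambda_{\pi'_n}$ are invertible. Thus
$\pi_n(\lambda_\Delta)$ is invertible. But $\lambda_\Delta$ is a morphism of $\cE$, so
$\pi'_n(\lambda_\Delta)=L\pi_n(\lambda_\Delta)$ for large $n$. Hence $\lambda_L$ is
invertible.
\end{proof}

Let $\cF$ be the free topos on a model $G$ of $\TT$. It is the initial model of a
finite essentially algebraic theory, and so it is countable. For each model $M$ in a
topos $\cS$ there is a logical functor $L\colon\cF\to\cS$ with $LG=M$. Any two such
functors are related by an isomorphism that is the identity on $G$, as one sees by
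applying initiality to their isocomma topos.

\begin{prop}\label{prop:ff}
Evaluation at $G$ is a full and faithful functor $\Geo(\TT)\to\cF$.
\end{prop}
\begin{proof}
Let $X,Z$ be geometric constructions and $u\colon X(G)\to Z(G)$. By naturality of
$\lambda$ and Lemma~\ref{lem:logical}, a modification extending $u$ must have
components
\[
u_M=(\lambda^Z_L)^{-1}\circ L(u)\circ\lambda^X_L\qquad(LG=M).
\]
This proves faithfulness. For fullness, take the formula as a definition. By
Lemma~\ref{lem:lambda}(b) it does not depend on the choice of $L$, and $u_G=u$. By
Lemma~\ref{lem:lambda}(a) the family commutes with every logical functor $L'$, in the
sense that $\lambda^Z_{L'}\circ u_{L'M}=L'(u_M)\circ\lambda^X_{L'}$.

Now let $f^*\colon\cS\to\cS'$ be an inverse image functor and $h\colon M'\to f^*M$ a
homomorphism. Suppressing $\theta$, we claim that
\begin{equation}\label{eq:nat}
Z(h)\circ u_{M'}=f^*(u_M)\circ X(h).
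\end{equation}
The cases $f=1$ and $h=1$ together say that $u$ is a modification.

Let $\cE$ be the gluing of $\cS'\times\cS\to\cS'$, $(b,a)\mapsto b\times f^*a$. Let
$\widetilde M$ be the model in $\cE$ given by
$\langle1,h\rangle\colon M'\to M'\times f^*M$. Write $\pi_1\colon\cE\to\cS'$ and
$\pi_2\colon\cE\to\cS$ for the two components of the logical projection, and
$\pi_0\colon\cE\to\cS'$ for the other projection. All three are inverse image
functors. Since $\pi_1$ and $\pi_2$ are also logical,
$\pi_1u_{\widetilde M}=u_{M'}$ and $\pi_2u_{\widetilde M}=u_M$.

There are geometric transformations $\tau_1\colon\pi_0\To\pi_1$ and
$\tau_2\colon\pi_0\To f^*\pi_2$, whose values at $\widetilde M$ are $1$ and $h$. Their
components at $X(\widetilde M)$ are therefore $1$ and $X(h)$, and similarly for $Z$.
Naturality of $\tau_1$ at $u_{\widetilde M}$ gives $\pi_0u_{\widetilde M}=u_{M'}$.
Naturality of $\tau_2$ then gives \eqref{eq:nat}.
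\end{proof}

\section{Definability in \texorpdfstring{$\Con$}{Con}}\label{sec:def}

Let $I\colon\AU{\TT}\to\cF$ be $J$ followed by evaluation at $G$. Call an object of
$\cF$ \emph{definable} if it is isomorphic to some $IZ$. Call a subobject of $IZ$
definable if it is the image under $I$ of a subobject of $Z$.

Let $D$ be a finite subgraph of $\cF$ that contains the image of $G$. A
\emph{$D$-model} is a graph morphism $Y\colon D\to\cF$ preserving those identities,
commutative triangles, terminal objects and pullback squares of $\cF$ that lie in $D$.

\begin{lem}\label{lem:free}
There is an initial pair consisting of a $D$-model $Y$ and a morphism of diagrams
$\iota\colon G\to YG$. Each $Y(a)$ is definable. For each node $v$ of $\TT$ and edge
$m\colon a\to G(v)$ of $D$, the subobject $\iota_v^{-1}(\operatorname{im}Y(m))$ of
$G(v)$ is definable.
\end{lem}
\begin{proof}
$D$-models are the models of a finite partial Horn theory. It has a sort for each
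node, an operation for each edge, a constant for each terminal object and a partial
pairing for each pullback. Adjoin a constant for each element of each $G(v)$, with
equations saying that $\iota$ commutes with the edges of $\TT$. The initial model is
the term model of \cite{PV}, whose construction is valid in any topos. It consists of
the closed terms $w$ for which $w=w$ is derivable, modulo derivable equality.

We check that only AU operations are involved. Terms are lists over the coproduct of
the $G(v)$ and a finite set. A derivation is a list of equations in which each entry
follows from earlier ones by one of finitely many finitary rules. The instances of each
rule form a definable subobject. So do the derivations, since ``every entry of the list
lies in $R$'' is expressed by the subobject $\List(R)$. Derivable equality is an image
of the object of derivations, and $Y(a)$ is a coequalizer. The last subobject in the
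statement consists of those $z$ for which $z=mw$ is derivable for some defined term $w$
of sort $a$, so it too is an image. All these operations can be performed in
$\AU{\TT}$, and $I$ preserves them.
\end{proof}

\begin{prop}\label{prop:def}
Every subobject of $JZ$ in $\Geo(\TT)$ is the image under $J$ of a subobject of $Z$.
Every geometric construction is isomorphic to some $JZ$.
\end{prop}
\begin{proof}
Exhaust $\cF$ by finite subgraphs $D_0\subseteq D_1\subseteq\cdots$ containing the
image of $G$. Let $(Y_k,\iota_k)$ be given by Lemma~\ref{lem:free} for $D_k$. The
inclusion of $D_k$ in $\cF$ is a $D_k$-model, so there is a morphism $\ev_k$ from $Y_k$
to that inclusion with $\ev_kG\circ\iota_k=1$.

Consider the reduced power
\[
\cF^*=\operatorname*{colim}_n\prod_{k\ge n}\cF,
\]
whose objects and morphisms are germs of sequences. It is a topos, with structure
computed termwise, and the diagonal $\Delta\colon\cF\to\cF^*$ is logical. Every finite
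diagram in $\cF$ lies in $D_k$ for large $k$. Hence $F(a)=(Y_k(a))_k$ defines a left
exact functor $F\colon\cF\to\cF^*$. The $\iota_k$ and $\ev_k$ give
$\iota\colon\Delta G\to FG$ and $\ev\colon F\To\Delta$, with $\ev\,G\circ\iota=1$.

For a geometric construction $X$, use Lemma~\ref{lem:logical} to define
\[
s^X=\lambda(F,\iota)\circ\lambda_\Delta^{-1}\colon\Delta X(G)\to FX(G).
\]
This is natural in $X$, and $s^{J(v)}=\iota_v$ for a node $v$. By
Lemma~\ref{lem:lambda}(b), $\ev\circ\lambda(F,\iota)=\lambda_\Delta$, and so
$\ev\circ s^X=1$. An equation between germs holds at all large $k$. Thus $X(G)$ is a
retract of the definable object $Y_k(X(G))$ for large $k$. By
Proposition~\ref{prop:ff}, $X$ is a retract, and hence a subobject, of some $JZ$. So the
second assertion follows from the first.

For the first, we may assume by \ref{C2} that $Z$ is a node $v$. Let
$P\rightarrowtail J(v)$ be a subobject, with component $m\colon P(G)\to G(v)$.
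Naturality of $s$ gives $Y_k(m)\circ s^P_k=\iota_{k,v}\circ m$ for large $k$. Hence
\[
P(G)\le\iota_{k,v}^{-1}(\operatorname{im}Y_k(m)).
\]
Conversely, if $\iota_{k,v}(z)=Y_k(m)(w)$, then applying $\ev_k$ gives
$z=m(\ev_kw)$. So the two subobjects are equal, and $P(G)$ is definable by
Lemma~\ref{lem:free}. Proposition~\ref{prop:ff} transfers this conclusion to $P$.
\end{proof}

\begin{thm}\label{thm:def}
Let $\TT$ and $\TT'$ be contexts.
\begin{enumerate}[label=(\alph*)]
\item For each pseudonatural transformation $X\colon\Mod_\TT\to\Mod_{\TT'}$ on
$\ETop^{\mathrm{op}}$ there are a sound map $e\colon\TT^+\to\TT$ and a context map
$H\colon\TT^+\to\TT'$ such that $Xe$ is isomorphic to the transformation induced by $H$.
\item Let $H,H'\colon\TT\to\TT'$. Each modification between the induced transformations
is induced by a 2-cell $He\To H'e$, for some sound map $e$.
\item After composition with a suitable sound map, two 2-cells inducing the same
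modification become equal, and a 2-cell inducing an invertible modification becomes
invertible.
\end{enumerate}
\end{thm}
\begin{proof}
A sound extension changes $\Geo(\TT)$ only by an equivalence, compatibly with $J$. Using
\ref{C2}, we can achieve each of the following by a sound extension.
\begin{itemize}
\item If $Ju$ is invertible, then $u$ becomes invertible. This is the definition.
\item If $Ju=Ju'$, then $u$ and $u'$ become equal: invert their equalizer.
\item A morphism $JZ\to JZ'$ comes to lie in the image of $J$. Indeed its graph is $JR$
for some $R\rightarrowtail Z\times Z'$, by Proposition~\ref{prop:def}, and we invert the
sound morphism $R\to Z$.
\end{itemize}
For (a), regard $X$ as a model of $\TT'$ in $\Geo(\TT)$. Lift its nodes along $J$ by
Proposition~\ref{prop:def}. Then lift its edges, impose its commutative triangles, and
invert the comparison morphism for each universal in turn. There are finitely many steps.
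The result is a model of $\TT'$ in some $\AU{\TT^+}$, and \ref{C1} gives $H$. For (b),
lift the finitely many components and impose the equations of a homomorphism. For (c),
apply the first two items to the components.
\end{proof}

\section{An arithmetic universe with a descending sequence}\label{sec:shift}

Let $\beta$ be the set of finite lists of natural numbers, ordered first by length and
then lexicographically, and coded primitive recursively in $\NN$. It has order type
$\omega^\omega$. Induction along $\beta$ is valid in every topos, by ordinary induction
on the length.

Fix a countable class $\cC_0$ of functions $\NN^k\to\NN$ that is closed under
arithmetical definability. The subsets of $\NN$ with characteristic function in $\cC_0$,
and the $\cC_0$-functions between them, form an AU $\cB_0$. Its inclusion in $\Set$ is a
conservative AU-functor. The next lemma is the classical argument for Ackermann's
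function, relativized.

\begin{lem}\label{lem:alpha}
There are a class $\cC\supseteq\cC_0$, closed under composition and primitive recursion,
and $\alpha\in\cC$ such that, for every unary $b\in\cC$ and all large $n$,
\[
\alpha(n,0)>\alpha(n,1)>\dots>\alpha(n,b(n))\quad\text{in }\beta.
\]
\end{lem}
\begin{proof}
Choose a strictly increasing $h$, with $h(x)>x$, that eventually dominates each unary
function in $\cC_0$. Let $\cC$ be generated by $\cC_0$ and $h$. Put $h_0=h$ and
$h_{k+1}(x)=h_k^{x+1}(x)$. By induction on its definition, each $u\in\cC$ satisfies
$u(\vec x)\le h_k(\max(\vec x,c))$ for some $k$ and $c$. So $h_n(n)$ eventually exceeds
every unary function in $\cC$.

Consider states $((a_n,\dots,a_0),x)$, starting from $((1,0,\dots,0),n)$. At each step
take the least $j$ with $a_j>0$ and decrease $a_j$ by one. If $j=0$, replace $x$ by
$h(x)$; otherwise set $a_{j-1}=x+1$. Stop when the list is zero. Let $\alpha(n,i)$ be the
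list after $i$ steps, kept constant after stopping. Then $\alpha\in\cC$, and the list
decreases in $\beta$ at each step.

The number $h_n^{a_n}\cdots h_0^{a_0}(x)$ never changes, so the process stops with
$x=h_n(n)$. If it takes at most $b(n)$ steps, then $h_n(n)\le h^{b(n)}(n)$. The right hand
side is in $\cC$, so this fails for large $n$.
\end{proof}

A \emph{Skolem theory} is a category with finite products whose objects are the powers of
a parameterized nno $N$. We use Joyal's construction, as proved by Maietti \cite{Mai}: the
exact completion of the category of decidable predicates of a Skolem theory is an AU. The
construction is functorial in the Skolem theory. The predicates, including $1$, form a full
subcategory of projectives, and every object is a quotient of one. Applied to $\cC_0$, it
gives $\cB_0$ up to equivalence.

\begin{cons}\label{cons:B}
Let $\cK$ be the Skolem theory whose morphisms $N^k\to N$ are the functions $u(n,\vec x)$
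in $\cC$, where $n$ is a parameter shared under composition. Two functions are identified
if, for every $b\in\cC$ and all large $n$, they agree whenever $\max\vec x\le b(n)$.
Composition is well defined because $\cC$ is closed under bounded maxima. Recursions have
unique solutions, by induction up to $b(n)$. Let $\cB$ be the AU obtained from $\cK$.

The functions independent of $n$ give an AU-functor $\kappa\colon\cB_0\to\cB$. The shift
$u(n,\vec x)\mapsto u(n+1,\vec x)$ gives an AU-functor $\sigma\colon\cB\to\cB$ with
$\sigma\kappa=\kappa$.
\end{cons}

By Lemma~\ref{lem:alpha}, $\alpha$ is an infinite descending sequence in $\kappa\beta$. So
$\cB$ has models that no topos can have. Nevertheless, a model that is invariant under the
shift yields a model in sets.

\begin{lem}\label{lem:descent}
Let $U\colon\TT_1\to\TT_0$ be an extension map and $M$ a model of $\TT_0$ in $\cB_0$.
Suppose $W$ is a model of $\TT_1$ in $\cB$ over $\kappa M$, with a homomorphism
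$W\to\sigma W$ over the identity. Then there is a model of $\TT_1$ in $\Set$ over $M$.
\end{lem}
\begin{proof}
The pairs $(X,\,\delta\colon X\to\sigma X)$ form an AU $\cB^\sigma$, with structure
computed in $\cB$. The hypothesis gives a model of $\TT_1$ in $\cB^\sigma$ over
$(\kappa M,1)$. Let $\Phi\colon\cB^\sigma\to\Set$ be the global sections functor. For
$A\in\cB_0$, a global section of $(\kappa A,1)$ is a germ $x(n)\in A$ with $x(n+1)=x(n)$
for large $n$. So $\Phi(\kappa A,1)\cong A$, naturally in $A$. It therefore suffices to
show that $\Phi$ is an AU-functor.

It is left exact, and by the last calculation it preserves $0$, $1+1$ and the nno. By
extensivity it preserves finite coproducts. It preserves list objects, because the length
of a global section of $\List(X)$ is a standard numeral.

To see that it preserves epimorphisms, it suffices by pullback to find a global section of
$(X,\delta)$ when $X\to1$ is epi. Cover $X$ by a predicate $P$. By projectivity, $P$ has a
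global element $z(n)$ in $\cB$, and $\delta$ lifts to a map $P\to\sigma P$, represented by
some $\delta(n,x)\in\cC$. For $n\ge m$ define
\[
x_m(m)=z(m),\qquad x_m(n+1)=\delta(n,x_m(n)).
\]
The function $b(n)=\max_{m\le n}x_m(n)$ is in $\cC$. Choose $m$ so large that $P(m,z(m))$
holds, and that $P(n,x)$ implies $P(n+1,\delta(n,x))$ whenever $n\ge m$ and $x\le b(n)$. By
induction, $P(n,x_m(n))$ holds for all $n\ge m$. So $x_m$ is a global element with
$\delta x_m=\sigma x_m$, as required.

Thus $\Phi$ is a pretopos functor preserving list objects. Coequalizers in an AU are built
from that structure \cite[\S2]{Vsk}, so it preserves them too.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
For any context map $U\colon\TT_1\to\TT_0$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every topos $\cS$ and every model $M$ of $\TT_0$ in $\cS$, the classifier
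$\cS[\TT_1/M]\to\cS$ is a fibration in $\ETop$.
\item $U$ is a stable fibration.
\item $U$ satisfies the sound Chevalley criterion.
\end{enumerate}
The same holds for opfibrations.
\end{thm}
\begin{proof}
We treat fibrations. The argument dualizes, since Theorem~\ref{thm:def} does not involve a
variance. Proposition~\ref{prop:stable} gives (i)$\Leftrightarrow$(ii).

(iii)$\To$(ii): On models in a topos $\cS$, the maps $e$, $d$ and $e'$ are equivalences. So
the data give a functor $\Lambda\colon\Mod_\KK(\cS)\to\Mod_\HH(\cS)$, with
$\varepsilon\colon\Gamma\Lambda\cong1$ and $\eta\colon1\To\Lambda\Gamma$, such that
$\Gamma\eta$ and $\eta\Lambda$ are invertible. Consider the functions
\[
v\mapsto\Lambda v\circ\eta_a,\qquad w\mapsto\varepsilon_k\circ\Gamma w
\]
between $\mathrm{Hom}(\Gamma a,k)$ and $\mathrm{Hom}(a,\Lambda k)$. Their two composites are
composition with the isomorphisms $\varepsilon_{\Gamma a}\circ\Gamma\eta_a$ and
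$\Lambda\varepsilon_k\circ\eta_{\Lambda k}$. Hence both are bijections, and
$\Gamma\dashv\Lambda$ with counit $\varepsilon$. By \ref{F1}, $U_\cS$ is a fibration.
Inverse images commute with $\Lambda$ up to isomorphism, so they preserve cartesian arrows.

(ii)$\To$(iii): By \ref{F1}, choose for each topos $\cS$ a right adjoint $\Lambda_\cS$ to
$\Gamma$ with invertible counit. Stability says that the mates
$f^*\Lambda_\cS\To\Lambda_{\cS'}f^*$ are invertible. Mates respect pasting. So the
$\Lambda_\cS$ form a pseudonatural transformation $\Mod_\KK\to\Mod_\HH$, and the units and
counits form modifications.

By Theorem~\ref{thm:def}(a), this transformation is represented by a context map
$\Lambda\colon\KK'\to\HH$, for some sound $e\colon\KK'\to\KK$. By parts (b) and (c), we can
extend $\KK'$ further so that the counit is an invertible 2-cell $\varepsilon$. Pull $e$ back
along $\Gamma$ to get $d$ and $\Gamma'$. By (b) and (c), we can extend $\HH'$ so that the unit
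is a 2-cell $\eta$ and $\Gamma\eta$ is invertible. Finally, pull $d$ back along $\Lambda$ to
get $e'$ and $\Lambda'$. By (c), we can extend $\KK''$ so that $\eta\Lambda'$ is invertible.
\end{proof}

The sound axioms in (iii) are imposed on the contexts $\KK$ and $\HH$ of homomorphisms. One
might hope to absorb them into new presentations of $\TT_0$ and $\TT_1$, and so reduce to the
theorem of \cite{HV}. The following example rules this out.

\begin{ex}\label{ex:D}
Let $\DD$ be the context with an object $X$, a proposition $t$, and relations
${\succ}\subseteq X\times X$ and $r\subseteq\beta\times X$, subject to the axioms
\begin{gather*}
\vdash\exists x.\,\top,\qquad
\vdash_x t\vee\exists x'.\,x\succ x',\qquad
t\vdash_x\exists\xi.\,r(\xi,x),\\
r(\xi,x)\wedge x\succ x'\ \vdash_{\xi,x,x'}\ \exists\zeta<\xi.\,r(\zeta,x').
\end{gather*}
Thus $X$ has ranks in $\beta$ if $t$ holds, and an unending descent if it fails. Let
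$\DD_{\mathrm o}$ and $\DD_{\mathrm c}$ extend $\DD$ by $\vdash t$ and by $t\vdash\bot$
respectively.

Every homomorphism $f\colon(X,t,\succ,r)\to(X',t',\succ',r')$ in a topos has $t=t'$. Certainly
$t$ implies $t'$. For the converse, we show by induction on $\xi$ that $r'(\xi,fx)$ implies $t$
for all $x$. By the second axiom, either $t$ holds or $x\succ x_1$ for some $x_1$. In the latter
case the last axiom gives $r'(\zeta,fx_1)$ for some $\zeta<\xi$, and the induction hypothesis
applies. The first and third axioms now show that $t'$ implies $t$.

So, in any topos, the models of $\DD_{\mathrm o}$ form a full subcategory of the models of $\DD$
that is closed under homomorphisms in both directions. The same is true of $\DD_{\mathrm c}$.
Both extension maps are therefore stable fibrations and stable opfibrations, with every arrow
cartesian and opcartesian.
\end{ex}

Put $\cS=\Set[\DD]$. The classifiers for the generic model are the open inclusion
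$i_{\mathrm o}\colon\Set[\DD_{\mathrm o}]\to\cS$ and its closed complement
$i_{\mathrm c}\colon\Set[\DD_{\mathrm c}]\to\cS$. By Theorem~\ref{thm:main}, each is both a
fibration and an opfibration in $\ETop$.

\begin{thm}\label{thm:sharp}
There is no $\Con$-fibration $U\colon\TT_1\to\TT_0$ and model $M$ of $\TT_0$ in $\cS$ for which
$\cS[\TT_1/M]\to\cS$ is equivalent over $\cS$ to $i_{\mathrm o}$. Likewise, $i_{\mathrm c}$ is
not equivalent over $\cS$ to a classifier of any $\Con$-opfibration.
\end{thm}
\begin{proof}
We use two models of $\DD$ in sets. The model $c$ has $X=\NN$, with $i\succ i+1$, $r$ empty and
$t$ false. The model $y$ has $X=\beta$, with $\succ$ the relation $>$, $r(\xi,x)$ iff
$x\le\xi$, and $t$ true. The product structure $y\times y$ is a model with $t$ true, and the
disjoint union $c+c$ is a model with $t$ false. Let $c_m$ be the substructure
$\{0,\dots,m-1\}$ of $c$. A homomorphism $c_m\to y$ is a strictly decreasing sequence of length
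$m$ in $\beta$.

Suppose that $i_{\mathrm o}$ is the classifier for $U$ and $M$, with generic model $N$, where
$U$ is a $\Con$-fibration. We may take $U$ to be an extension map. Write $M(s)$ for the stalk at
a model $s$ of $\DD$, and $N(s)$ likewise when $t$ holds in $s$.

\emph{Step 1: the fibres.} By Proposition~\ref{prop:class}, the models of $\TT_1$ over $M(s)$
correspond to the lifts of $s$ through the inclusion $i_{\mathrm o}$. So there is no model over
$M(c)$ in any nondegenerate Grothendieck topos. Also, every homomorphism over the identity of
$M(y\times y)$ in $\Set$ is invertible. Comparing with cartesian lifts, we see that both
homomorphisms $N(\pr_i)\colon N(y\times y)\to N(y)$, for $i=0,1$, are cartesian.

\emph{Step 2: finite approximations.} The topos $\cS$ is a subtopos of $[\mathbf P,\Set]$, where
$\mathbf P$ is the category of finitely presented structures for the signature
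$X,t,\succ,(r(\xi,-))_{\xi\in\beta}$. Apply the direct image to $M$. This extends $s\mapsto M(s)$
to a functor that is defined on all structures, takes values in diagrams of shape $\TT_0$, and
preserves filtered colimits. In particular $M(c)=\operatorname{colim}_mM(c_m)$.

For each element $x$ of $M(c)$, at any node, choose a representative $\tilde x$ in some
$M(c_{m(x)})$. For decreasing sequences $\rho,\rho'$ of length at least $m(x)$, restricted to
$c_{m(x)}$, put
\[
\mu(x,\rho)=M(\rho)(\tilde x)\in M(y),\qquad
\mu_2(x,\rho,\rho')=M(\langle\rho,\rho'\rangle)(\tilde x)\in M(y\times y).
\]
Then $M(\pr_0)$ and $M(\pr_1)$ send $\mu_2(x,\rho,\rho')$ to $\mu(x,\rho)$ and $\mu(x,\rho')$.
For each edge $u$ of $\TT_0$ there is a number $m_u(x)$ such that $u\mu(x,\rho)=\mu(ux,\rho)$,
and similarly for $\mu_2$, whenever the sequences have length at least $m_u(x)$.

\emph{Step 3: countability.} We shall use only the models $M(c)$, $M(y)$, $M(y\times y)$, $N(y)$
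and $N(y\times y)$, the homomorphisms induced by the $\pr_i$, and the functions $\mu$, $\mu_2$,
$m$ and $m_u$. These involve finitely many sets. Pass to a Boolean-valued model of set theory in
which those sets are countable. The stated properties of the data persist, because the constant
sheaf functor is an AU-functor. It now suffices to construct there a model of $\TT_1$ over
$M(c)$. This will be a model in a nondegenerate Grothendieck topos, contrary to Step~1.

Code the sets as subsets of $\NN$, and choose a countable, arithmetically closed $\cC_0$
containing all the data. The models then lie in $\cB_0$, and the $N(\pr_i)$ are cartesian there
by conservativity. Form $\cB$ as in Construction~\ref{cons:B}.

\emph{Step 4: the contradiction.} Write $\alpha_n$ for $\alpha(n,-)$, truncated to the length
required, and put
\[
g(n,x)=\mu(x,\alpha_n),\qquad g_2(n,x)=\mu_2(x,\alpha_n,\alpha_{n+1}).
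\]
These functions are in $\cC$. For $x\le b(n)$, the lengths required in Step~2 are bounded by a
function of $n$ in $\cC$. So Lemma~\ref{lem:alpha} shows that the equations of Step~2 hold in
$\cB$. Thus we have homomorphisms
\[
g\colon\kappa M(c)\to\kappa M(y),\qquad g_2\colon\kappa M(c)\to\kappa M(y\times y)
\]
with $\kappa M(\pr_0)\circ g_2=g$ and $\kappa M(\pr_1)\circ g_2=\sigma g$.

Since $U$ is a $\Con$-fibration, there are cartesian lifts $\phi\colon W\to\kappa N(y)$ of $g$
and $\psi\colon W_2\to\kappa N(y\times y)$ of $g_2$. The AU-functors $\kappa$ and $\sigma$
preserve cartesian arrows. So $\phi$ and $\kappa N(\pr_0)\circ\psi$ are both cartesian lifts of
$g$, while $\sigma\phi$ and $\kappa N(\pr_1)\circ\psi$ are both cartesian lifts of $\sigma g$.
Hence
\[
W\cong W_2\cong\sigma W
\]
over the identity of $\kappa M(c)$. Lemma~\ref{lem:descent} gives a model over $M(c)$, as
required.

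\emph{The opfibration case.} Suppose instead that $i_{\mathrm c}$ is a classifier of a
$\Con$-opfibration. Now there is no model over $M(y)$ in a nondegenerate Grothendieck topos. As
in Step~1, the injections $j_0,j_1\colon c\to c+c$ induce opcartesian homomorphisms $N(j_i)$. A
pair of decreasing sequences of length $m$ is a homomorphism $c_m+c_m\to y$. So the same finite
approximation and coding give $g$ as before, and also $g_2\colon\kappa M(c+c)\to\kappa M(y)$ with
$g_2\circ\kappa M(j_0)=g$ and $g_2\circ\kappa M(j_1)=\sigma g$.

Take opcartesian lifts $\kappa N(c)\to W$ of $g$ and $\kappa N(c+c)\to W_2$ of $g_2$. Composing
the second with the $\kappa N(j_i)$ shows that $W\cong W_2\cong\sigma W$ over $\kappa M(y)$.
Lemma~\ref{lem:descent} gives a model over $M(y)$, which is again a contradiction.
\end{proof}

In particular, the converse of the theorem of \cite{HV} fails for both variances.

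\section{Concluding thoughts}

Theorem~\ref{thm:main} identifies what separates (op)fibrations in $\Con$ from families of
(op)fibrations of toposes. The transport of models can always be described in AU syntax. What may
be missing is a proof, in AUs, of finitely many facts about it, and Theorem~\ref{thm:sharp} shows
that this can be unavoidable. In practice, condition (ii) allows any topos-valid argument to be
used in verifying the (op)fibration property, and condition (iii) then guarantees a finite
presentation of the result.

Our criterion concerns the whole family of classifiers of a context map. It does not characterize
the individual bounded geometric morphisms that are (op)fibrations. One of these may have the
property merely because its base admits few geometric transformations, as happens for every
Grothendieck topos over $\Set$.

Theorem~\ref{thm:def} is not specific to fibrations. It says that, after sound maps are inverted,
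$\Con$ contains all the pseudonatural maps and 2-cells between categories of topos models. The
proof of Theorem~\ref{thm:main} therefore applies to other properties given by finitely many such
maps, 2-cells and equations, for example the existence of an adjoint to a context map.

\end{document}
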